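\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\title{A machine almost did it, and it is algebraic ($p$-adically)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capuano, Checcoli, Mula and Terracini considered the question whether special words can be the continued fractions of algebraic numbers of degree greater than $2$. The expected answer is no. We show that, for $p$-adic floor functions in general, the answer is yes. For every odd prime $p$ we construct a floor function such that a number with unbounded partial quotients is algebraic if and only if its expansion ends like one of an explicit list of words. The word determines the degree, and it can be taken automatic outside $O(\log N)$ of its first $N$ positions. It follows that the $p$-adic analogue of Bugeaud's transcendence theorem is false without a size condition on the partial quotients. We also prove a substitute that needs no such condition and applies to Ruban's algorithm.
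\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime. A \emph{$p$-adic floor function} is a map $s\colon\QQ_p\to\ZZ[1/p]$ which is constant on the cosets of $p\ZZ_p$ and satisfies $s(0)=0$ and $|x-s(x)|_p<1$. It attaches to $\alpha\in p\ZZ_p$ a continued fraction $[0,a_1,a_2,\dots]_s$, through
\[
\gamma_1=1/\alpha,\qquad a_n=s(\gamma_n),\qquad \gamma_{n+1}=1/(\gamma_n-a_n).
\]
The $\gamma_n$ are the \emph{complete quotients}, and the process stops if $\gamma_n=a_n$. The \emph{continuants} $A_n,B_n$ are defined by
\begin{equation}\label{eq:cont}
M_n=\begin{pmatrix}B_n&B_{n-1}\\A_n&A_{n-1}\end{pmatrix}
=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}.
\end{equation}
The classical floor functions are those of Ruban \cite{Rub}, with values in $[0,p)$, and of Browkin \cite{Bro}, with values in $(-p/2,p/2)$.

Finite and periodic words give numbers of degree at most $2$. The starting point of Capuano, Checcoli, Mula and Terracini is the following problem, which is close in spirit to Hermite's problem of recognizing algebraic numbers from their expansions.

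\begin{question}[{cf.\ \cite[Question 1.1]{CCMT}}]\label{q}
Can a family of algebraic numbers of degree at least $3$ correspond to a family of special words?
\end{question}

As they explain, a negative answer is expected, and two kinds of special words have been studied. The first kind consists of the words on a finite alphabet. The second is the following.

\begin{definition}
A word which is not ultimately periodic satisfies $\spadesuit$ (resp.\ $\clubsuit$) \emph{with constant $c\ge0$} if it has prefixes $WUVU$ (resp.\ $WUV\widetilde U$) with $|U|$ arbitrarily large and $|V|,|W|\le c|U|$. Here $|U|$ is the length of $U$ and $\widetilde U$ is its mirror image.
\end{definition}

Extending joint work with Adamczewski (see e.g.\ \cite{AB05}), Bugeaud \cite{Bug} proved that a real number is transcendental if its word satisfies $\spadesuit$ or $\clubsuit$ and its continuants grow at most exponentially. Transcendence criteria for Ruban's and Browkin's algorithms are due to Ooto \cite{Oot}, Longhi, Murru and Saettone \cite{LMS}, and Kalitzin and Murru \cite{KM}. For arbitrary floor functions one has the following result.

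\begin{theorem}[{\cite[Theorems 4.1 and 4.3]{CCMT}}]\label{thm:CCMT}
Let $\alpha=[0,a_1,a_2,\dots]_s$, where $a_1a_2\cdots$ satisfies $\spadesuit$ or $\clubsuit$ with constant $c$. Assume that there are $C_\infty,C_p>1$ such that, for all $n\geq1$,
\begin{enumerate}[label=(\roman*)]
\item $\max(|A_n|_\infty,|B_n|_\infty)\le C_\infty^n$ and $|B_n|_p\le C_p^n$;
\item $|a_n|_p>C_\infty^{\kappa}$, where $\kappa\le 6c+4$ is an explicit exponent.
\end{enumerate}
Then $\alpha$ is not algebraic of degree at least $3$.
\end{theorem}

Condition (i) is the counterpart of Bugeaud's hypothesis. Condition (ii) has no counterpart over $\RR$, and one might take it for a defect of the method. We show that it cannot be dropped, and that Question~\ref{q} has a positive answer in a strong sense.

In order to compare different floor functions, we record partial quotients modulo $p\ZZ_p$. A \emph{letter} is a coset $x=\gamma+p\ZZ_p$ with $|\gamma|_p>1$, and its \emph{level} is $\ell(x)=-v_p(\gamma)$. The \emph{word of $\alpha$} is the sequence of letters containing $a_1,a_2,\dots$. Two partial quotients are equal exactly when their letters are, so no combinatorial information is lost. We say that $\alpha$ has \emph{bounded partial quotients} if its word contains only finitely many distinct letters, that is, if the $|a_n|_p$ are bounded.

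Let $h\ge1$ and let $\theta$ be any infinite word whose letters have level at most $h$, for instance a constant word or a Thue--Morse word. Put $\pi_j=p^{-j}+p\ZZ_p$. For odd $k\geq1$, let $\omega_k$ be the word obtained from $\theta$ by writing
\begin{equation}\label{eq:omega}
\pi_{2hn}\ \text{in position } n,\qquad \pi_{4hn}\ \text{in position } n+1,\qquad\text{for } n=k,4k,16k,\dots,
\end{equation}
and put $d(k)=1+v_3(k)$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a $p$-adic floor function $s$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every odd $k$, the number $\xi_k$ whose word is $\omega_k$ is algebraic of degree $d(k)$.
\item Let $\alpha\in p\ZZ_p$ have unbounded partial quotients, and let $d\ge1$. Then $\alpha$ is algebraic of degree $d$ if and only if its word has a tail in common with some $\omega_k$ with $d(k)=d$.
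\item Every algebraic element of $\QQ_p$ is $\mathrm{GL}_2(\ZZ[1/p])$-equivalent to some $\xi_k$.
\item One has $0<s(x)\le|x|_p^{14}$ whenever $|x|_p>1$, and $s$ agrees with Ruban's floor function for $|x|_p\le p^h$.
\end{enumerate}
\end{theorem}

The two kinds of special words were expected to contain no algebraic number of degree at least $3$. For a suitable floor function they contain all of them.

\begin{corollary}\label{cor:all}
There is a $p$-adic floor function such that every algebraic $\alpha\in p\ZZ_p$ either has bounded partial quotients, or satisfies condition (i) and has a word satisfying both $\spadesuit$ and $\clubsuit$ with constant $2$. Every number field contained in $\QQ_p$ is generated by a number of the second kind.
\end{corollary}

A simpler form of the construction treats the most favourable case $c=0$. It shows that (ii) then has the right shape: the exponent $\kappa$ cannot be replaced by $1/700$.

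\begin{proposition}\label{prop:c0}
Let $h\ge1$, $\xi\in p\ZZ_p$ and $\alpha=1/(p^{-h-1}+\xi)$. There is a $p$-adic floor function for which the word of $\alpha$ is not ultimately periodic, begins with arbitrarily long squares and palindromes, and satisfies, for all $n\geq1$,
\[
|a_n|_p\ge p^h,\qquad |B_n|_p\le p^{24hn},\qquad \max(|A_n|_\infty,|B_n|_\infty)\le p^{656hn}.
\]
\end{proposition}

Finally, we identify what survives without (ii). If the partial quotients are positive, the continued fraction also has a real value, and Bugeaud's theorem cannot fail at both places.

\begin{theorem}\label{thm:two}
Let $s$ be a $p$-adic floor function with $s(x)>0$ for $|x|_p>1$, such as Ruban's. Suppose that $\alpha=[0,a_1,a_2,\dots]_s$ satisfies condition (i) and that its word satisfies $\spadesuit$ or $\clubsuit$. Then $A_n/B_n$ converges in $\RR$ to a number $\beta$. If $\alpha$ is algebraic of degree at least $3$, then $\beta$ is transcendental.
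\end{theorem}

These results have definite limits. The floor function of Theorem~\ref{thm:main} is built for the purpose, and its construction is not effective. We do not decide whether (ii) can be dropped for Ruban's or Browkin's floor function. Nor do we decide whether an algebraic number of degree at least $3$ can have bounded partial quotients. If none does, then (b) characterizes these numbers with no exception.

Algebraic numbers of higher degree with special expansions were known in two other settings: in characteristic $2$, by Baum and Sweet \cite{BS}, and for complex continued fractions, by Hensley and by Bosma and Gruenewald \cite{BG}. Our mechanism is different. When an expansion meets a letter for the first time, the value of $s$ on that letter is still free modulo $p\ZZ$. Since $\ZZ$ is dense in $\ZZ_p$, this one choice can dictate any finite number of the following letters. We treat the algebraic numbers one after the other, as in St\"ackel's construction of transcendental functions with prescribed values \cite{Sta}. The difficulty lies in (b): a number might only ever meet letters whose values are already needed for other numbers. We overcome it by separating two expansions at a common letter without disturbing one of them. Theorem~\ref{thm:two}, by contrast, follows the method of \cite{Bug,CCMT}, with approximations at two places. The idea of using a real and a $p$-adic value together appears, for digit expansions, in \cite{AB06}.

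Section~\ref{sec:tool} collects the basic estimates. In Section~\ref{sec:app} we prove Corollary~\ref{cor:all} and Proposition~\ref{prop:c0}. Section~\ref{sec:key} contains the separation lemmas. Theorems~\ref{thm:main} and~\ref{thm:two} are proved in Sections~\ref{sec:main} and~\ref{sec:two}.

\section{Toolbox for varying floor functions}\label{sec:tool}

\subsection{Letters and values}
There are $(p-1)p^j$ letters of level $j$. The level $\ell(U)$ of a finite word is the sum of the levels of its letters. A \emph{value} of a letter $x$ is an element of $x\cap\ZZ[1/p]$. As far as expansions in $p\ZZ_p$ are concerned, a floor function is an arbitrary choice of one value for each letter. An \emph{assignment} $\sigma$ is such a choice for a finite set $\dom\sigma$ of letters.

For a given floor function, every word is the word of exactly one element of $p\ZZ_p$ (see \cite{Bro} or \cite[Section 3.1]{CCMT}). By induction,
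\begin{equation}\label{eq:size}
|A_n|_p\le|B_n|_p=\prod_{i\le n}|a_i|_p,\qquad \max(|A_n|_\infty,|B_n|_\infty)\le\prod_{i\le n}(1+|a_i|_\infty),
\end{equation}
and one has $|B_n\alpha-A_n|_p=|B_{n+1}|_p^{-1}$.

A \emph{ball of depth $N$} is a coset of $p^N\ZZ_p$. Two balls which meet are nested. A ball of depth $N$ meets $\ZZ[1/p]$ in a class modulo $p^N\ZZ$, so
\begin{equation}\label{eq:value}
\text{a ball of depth $N$ contains some $a\in\ZZ[1/p]$ with $0<a\le p^N$.}
\end{equation}
A map which multiplies all distances by $p^{-j}$ sends a ball of depth $N$ \emph{onto} a ball of depth $N+j$, as one sees by counting sub-balls and using compactness.

\subsection{Cylinders}
Let $U=x_1\cdots x_n$ be a word and let $a_i\in x_i$. For $t\in p\ZZ_p$ put
\[
\varphi_U(t)=[0,a_1,\dots,a_{n-1},a_n+t]\in p\ZZ_p,
\]
and put $\varphi_U(t)=t$ if $U$ is empty.

\begin{lemma}\label{lem:lip}
The map $\varphi_U$ multiplies distances by $p^{-2\ell(U)}$. If each $a_i$ is replaced by some $a_i'\in x_i$, then $\varphi_U(t)$ moves by at most $p^{-2}\max_i|a_i-a_i'|_p$.
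\end{lemma}

\begin{proof}
For $a,a'\in x$ and $t,t'\in p\ZZ_p$ we have
\[
\left|\frac1{a+t}-\frac1{a'+t'}\right|_p=p^{-2\ell(x)}\,|(a-a')+(t-t')|_p .
\]
Both claims follow by induction on $n$.
\end{proof}

Now let the $a_i$ be the values given by an assignment $\sigma$, and let $z$ be any letter. For every floor function extending $\sigma$, the numbers whose word begins with $Uz$ form the set
\[
[Uz]_\sigma=\{\varphi_U(1/X): X\in z\},
\]
and $X$ is the complete quotient at this occurrence of $z$. The map $X\mapsto\varphi_U(1/X)$ multiplies distances by $p^{-2\ell(Uz)}$. Hence $[Uz]_\sigma$ is a ball of depth $2\ell(Uz)+1$.

\subsection{Choosing the value of one letter}\label{sub:steer}
Let $y\notin\dom\sigma$ and $D=\dom\sigma\cup\{y\}$. For any $a\in y$, let $\sigma_a$ extend $\sigma$ by $y\mapsto a$, and write $\varphi_U^a$ for the corresponding maps. If an expansion reaches $y$ with complete quotient $\gamma$, it continues with the word of $\gamma-a$. For a word $U$ over $D$ and any letter $z$, we therefore put
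\[
I(\gamma,Uz)=\{a\in y:\ \gamma-a\in[Uz]_{\sigma_a}\},\qquad I(\gamma,\emptyset)=y .
\]
Note that $U$ may contain $y$ itself.

\begin{lemma}\label{lem:steer}
The set $I(\gamma,Uz)$ is a ball of depth $2\ell(Uz)+1$.
\end{lemma}

\begin{proof}
Fix $X\in z$. By Lemma~\ref{lem:lip}, the map $a\mapsto a+\varphi_U^a(1/X)$ is an isometry of $y$ onto itself. The set $I(\gamma,Uz)$ is the preimage of $\gamma+p^{2\ell(Uz)+1}\ZZ_p$.
\end{proof}

\section{Some applications}\label{sec:app}

\subsection{Proof of Corollary~\ref{cor:all}}
Apply Theorem~\ref{thm:main} with $\theta=\pi_h\pi_h\pi_h\cdots$. For $n=4^mk\geq2$, the prefix of $\omega_k$ of length $n+1$ is followed by $3n-2\ge2n$ copies of $\pi_h$. Take $U=\pi_h^n$ and $V$ empty. Then every word with a tail in common with $\omega_k$ satisfies $\spadesuit$ and $\clubsuit$ with constant $2$. Such a word is not ultimately periodic, since it contains infinitely many distinct letters.

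The prefix of $\omega_k$ of length $N$ has level at most
\[
hN+6hN\left(1+\tfrac14+\tfrac1{16}+\cdots\right)=9hN.
\]
By \eqref{eq:size} and part (d), the number $\xi_k$ satisfies (i) with $C_p=p^{9h}$ and $C_\infty=p^{135h}$. Changing a prefix only changes the constants. The corollary now follows from parts (b) and (c). \qed

\begin{remark}
For Ruban's and Browkin's floor functions, the same words $\omega_k$ give transcendental numbers. Indeed, for $n=4^mk$ the convergent $A_n/B_n$ has height at most $(p+1)^n|B_n|_p$, where $|B_n|_p\le p^{9hn}$. Its distance from the limit is $p^{-4hn}|B_n|_p^{-2}$, so Ridout's theorem \cite{Rid} applies.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:c0}}
Put $o=\pi_h$ and $x_m=\pi_{h+m+1}$ for $m\ge0$, and define
\[
Z_0=x_0,\qquad Z_{m+1}=Z_mZ_m\,x_{m+1}\,o^{\,4\cdot8^m-2}\,x_{m+1}\,Z_mZ_m .
\]
By induction, $Z_m$ is a palindrome of length $8^m$ and of level at most $3h8^m$. The limit word $Z$ begins with every $Z_m$ and every $Z_mZ_m$.

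Give $o$ the value $p^{-h}$. The first letter of $\alpha$ is $x_0$. Suppose that $x_0,\dots,x_{m-1}$ have values, and that the word of $\alpha$ agrees with $Z$ up to the first $x_m$, where the complete quotient is $\gamma$. Let $Ux_{m+1}$ be the part of $Z$ which follows, up to the first $x_{m+1}$. It is a factor of $Z_mZ_mx_{m+1}$, so its level is at most $9h8^m$. By Lemma~\ref{lem:steer} and \eqref{eq:value}, we can give $x_m$ a value in $I(\gamma,Ux_{m+1})$ which lies in $(0,p^{19h8^m}]$. This continues the induction. Give all remaining letters arbitrary values. Then the word of $\alpha$ is $Z$.

Let $\lambda_m$ be the sum of $\log(1+a_i)/\log p$ over $i\le 8^m$. Then $\lambda_0\le20h$ and $\lambda_{m+1}\le4\lambda_m+41h8^{m+1}$, so $\lambda_m\le82h8^m$. For each $n$, choose $m$ with $n\le8^m<8n$ and apply \eqref{eq:size}. \qed

\section{A key tool: separating two expansions}\label{sec:key}

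We keep the notation of Section~\ref{sub:steer}. Suppose that two expansions reach the letter $y$, and that the needs of one of them confine the value of $y$ to a ball $J$. The first lemma describes what can still be done for the other.

\begin{lemma}\label{lem:escape}
Let $\mathcal M$ be a set of letters containing at most one letter of each level, and let $z^*\notin D\cup\mathcal M$ be a letter. Let $\gamma\in y$ and let $J\subset y$ be a ball of depth $N$. Then there are a word $U$ over $D$ and a letter $z\notin D$ such that either
\begin{enumerate}[label=(\arabic*)]
\item $z\notin\mathcal M$ and $J\cap I(\gamma,Uz)$ is a ball of depth at most $2N+2\ell(z^*)+1$, or
\item $z\in\mathcal M$ and $J\subset I(\gamma,Uz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a longest word over $D$ with $J\subset I(\gamma,U)$. It exists because this inclusion forces $2\ell(U)+1\le N$. By Lemma~\ref{lem:lip}, the map $g(a)=\gamma-a-\varphi_U^a(0)$ preserves distances. So there is $a\in J$ with $|g(a)|_p\ge p^{-N}$.

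Write $\gamma-a=\varphi^a_U(t)$ with $t\in p\ZZ_p$. Then $|t|_p=p^{2\ell(U)}|g(a)|_p\neq0$. If $z$ is the letter containing $1/t$, we have
\[
a\in I(\gamma,Uz),\qquad 2\ell(U)+\ell(z)=v_p(g(a))\le N .
\]
If $J\subset I(\gamma,Uz)$, then $z\notin D$ by the maximality of $U$, and (1) or (2) holds.

Otherwise $I(\gamma,Uz)$ is a proper sub-ball of $J$, of depth $2\ell(Uz)+1\le 2N+1$. The point $a'=a+p^{2\ell(Uz)}$ then lies in $J$ but not in $I(\gamma,Uz)$, and $|g(a')|_p=|g(a)|_p$. Hence $a'\in I(\gamma,Uz')$ for a letter $z'\ne z$ of the same level as $z$. This ball has the same depth as $I(\gamma,Uz)$, so it also lies in $J$. One of $z,z'$ is outside $\mathcal M$, and we may assume that it is $z$. If $z\notin D$, then (1) holds. If $z\in D$, then (1) holds for the word $Uz$ and the letter $z^*$, since $I(\gamma,Uzz^*)\subset I(\gamma,Uz)$.
\end{proof}

In case (2) the two expansions may be forced to meet again. If they do so along different words, we can keep their complete quotients apart.

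\begin{lemma}\label{lem:sep}
Let $\gamma,\gamma'\in y$. Let $U\ne P$ be words over $\dom\sigma$ and let $z$ be a letter, with $\ell(U)\le\ell(P)<\ell(z)$. Suppose that the ball $J=I(\gamma',Pz)$, of depth $N$, is contained in $I(\gamma,Uz)$. For $a\in J$ define $X(a),X'(a)\in z$ by
\[
\gamma-a=\varphi_U(1/X(a)),\qquad \gamma'-a=\varphi_P(1/X'(a)).
\]
Then $v_p(X-X')\le4\ell(z)$ on some sub-ball of $J$ of depth $N+4\ell(z)$.
\end{lemma}

\begin{proof}
Put $R=4\ell(z)+1$. Neither $U$ nor $P$ contains $y$, so $X$ and $X'$ multiply distances by at most $p^{2\ell(Pz)}=p^{N-1}$. Thus $X-X'$ is constant modulo $p^R$ on each sub-ball of depth $N+4\ell(z)$. It is therefore enough to derive a contradiction from the assumption that $X\equiv X'\pmod{p^R}$ on all of $J$.

Let $n=|U|$, and let $A_i,B_i$ be the continuants of $U$. Then
\[
\varphi_U(1/X)=\frac{A_nX+A_{n-1}}{B_nX+B_{n-1}},\qquad r_U:=\frac{B_{n-1}}{B_n}=\varphi_{\widetilde U}(0)\in p\ZZ_p,
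\]
where the last equality is the usual mirror formula. Define $r_P$ in the same way.

Since $X'$ maps $J$ onto $z$, there are $b_1,b_2,b_3\in J$ whose images $X'_i=X'(b_i)$ satisfy $X_2'-X_1'=X_3'-X_2'=p$. As $p$ is odd, these images are at mutual distance $1/p$. Put $X_i=X(b_i)$. Computing $(b_1-b_2)/(b_1-b_3)$ in two ways gives
\[
\frac{X_1-X_2}{X_1-X_3}\cdot\frac{X_3+r_U}{X_2+r_U}
=\frac{X'_1-X'_2}{X'_1-X'_3}\cdot\frac{X'_3+r_P}{X'_2+r_P}.
\]
All four fractions are $p$-adic units. Replacing each $X_i$ by $X_i'$ does not change the left-hand side modulo $p^{R-1}$. Hence
\[
\frac{X'_3+r_U}{X'_2+r_U}-\frac{X'_3+r_P}{X'_2+r_P}
=\frac{p\,(r_P-r_U)}{(X_2'+r_U)(X_2'+r_P)}\equiv0\pmod{p^{R-1}}.
\]
It follows that $v_p(r_P-r_U)\ge2\ell(z)-1\ge2\ell(P)+1$. So $r_U$ lies in the ball $[\widetilde P]_\sigma$, which means that its word $\widetilde U$ begins with $\widetilde P$. Since $\ell(U)\le\ell(P)$, we get $U=P$, a contradiction.
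\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Markers and tracks}
We call the letters inserted in \eqref{eq:omega} \emph{markers}. Those of $\omega_k$ are, in order of appearance, $\pi_{2hk},\pi_{4hk},\pi_{8hk},\dots$, and they form the \emph{track} $k$. Since $k$ is odd, distinct tracks are disjoint. All markers have level greater than $h$, and there is at most one of each level.

For a marker $y$, let $y^+$ be the next marker of its track, and let $P_y$ be the factor of $\omega_k$ strictly between them. If $y=\pi_{2hn}$ in \eqref{eq:omega}, then $P_y$ is empty. If $y=\pi_{4hn}$, then $P_y$ consists of $3n-2$ letters of $\theta$. Therefore
\begin{equation}\label{eq:track}
\ell(y^+)=2\ell(y),\qquad \ell(P_y)<\ell(y),\qquad P_y\neq\emptyset\ \Longrightarrow\ P_{y^+}=\emptyset .
\end{equation}

We build an increasing sequence of assignments $\sigma$, starting from Ruban's values on the letters of level at most $h$. At each moment finitely many tracks are \emph{open}, and the following conditions hold.
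\begin{itemize}
\item No marker of an unopened track has a value.
\item Each open track $k$ has a \emph{front}, which is one of its markers. The markers of the track which have a value are exactly those before the front.
\item Each open track $k$ carries an algebraic number $\eta_k\in\pi_{2hk}$ of degree $d(k)$. The word of $1/\eta_k$ follows $\omega_k$ from the first marker up to and including the front.
\end{itemize}

To \emph{open} a track is to choose $\eta_k$ and to declare the first marker to be the front. This is always possible, since $p\ZZ_p$ contains algebraic numbers of every degree. Indeed, for $d\ge2$ the polynomial $T^d+2T+2p$ is Eisenstein at $2$, and it has a root in $p\ZZ_p$ by Hensel's lemma.

Suppose that $1/\eta_k$ reaches the front $y$ with complete quotient $\gamma'$. To \emph{advance} the track is to give $y$ a value in the ball
\[
J_y=I(\gamma',P_yy^+),
\]
after which the front is $y^+$. By Lemma~\ref{lem:steer} and \eqref{eq:track}, the depth $N_y$ of $J_y$ satisfies
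\[
4\ell(y)<N_y<6\ell(y).
\]

Below, each letter $x$ receives either Ruban's value or a value from a ball of depth at most $14\ell(x)$. In the second case we always choose the value as in \eqref{eq:value}. This will give part (d).

\subsection{The construction}
Let $\alpha_1,\alpha_2,\dots$ be the algebraic elements of $p\ZZ_p$. Round $i$ deals with $\alpha_i$ in finitely many operations. We say that $\alpha_i$ \emph{waits at $y$} if its expansion, computed with the current assignment, reaches the letter $y\notin\dom\sigma$.

\subsubsection*{Step 1: preparation}
Open a new track $k$ with $d(k)=\deg\alpha_i$, taking
\begin{equation}\label{eq:eta}
\eta_k=p^{-2hk}+\alpha_i .
\end{equation}
Choose $L\ge i$ which bounds all levels in $\dom\sigma$. Open every unopened track whose first marker has level at most $L$, and advance all open tracks until their fronts have level greater than $L$. Give Ruban's values to the remaining letters of level at most $L$, none of which is a marker. Now $\dom\sigma$ is exactly the set of letters of level at most $L$.

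If $\alpha_i$ waits at no letter, then it has bounded partial quotients for every floor function extending $\sigma$, and the round ends. If it waits at a marker, go to Step~2. Otherwise go to Step~3.

\subsubsection*{Step 2: leaving the markers}
Suppose that $\alpha_i$ waits at a marker $y$. Open the track of $y$ if necessary, and advance it until $y$ is its front. We then repeat the following procedure.

Let $\gamma$ and $\gamma'$ be the complete quotients at $y$ of $\alpha_i$ and of the track. If $\gamma=\gamma'$, the round ends. Otherwise, open and advance the other tracks until all their markers of level at most $N_y$ have values. This leaves $\alpha_i$ waiting at $y$, and it does not change $J_y$.

Apply Lemma~\ref{lem:escape} with $J=J_y$, with $\mathcal M$ the set of markers, and with $z^*$ a non-marker of level $\ell(y)$. The letter $z^*$ has no value, because $\ell(y)>L$ and only markers have received values since Step~1.

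In case (1), give $y$ a value in $J_y\cap I(\gamma,Uz)$, a ball of depth at most $2N_y+2\ell(y)+1<14\ell(y)$. This advances the track, and $\alpha_i$ now waits at the non-marker $z$. Go to Step~3.

In case (2), comparing depths gives $\ell(Uz)\le\ell(P_yy^+)<3\ell(y)$. The only marker outside $\dom\sigma\cup\{y\}$ of level less than $3\ell(y)$ is $y^+$. So $z=y^+$ and
\[
\ell(U)\le\ell(P_y)<\ell(y).
\]
In particular $U$ does not contain $y$. There are two possibilities.
\begin{enumerate}[label=(2\alph*)]
\item $U=P_y$. Advance the track. Both expansions reach $y^+$, and the valuation of the difference of their complete quotients drops by $2\ell(P_yy^+)$. The new valuation is at least $1$, so this case requires $v_p(\gamma-\gamma')>4\ell(y)$.
\item $U\ne P_y$, so that $P_y$ is not empty. Advance the track with a value from the sub-ball given by Lemma~\ref{lem:sep}, whose depth is $N_y+8\ell(y)<14\ell(y)$. Both expansions reach $y^+$, and the difference of their complete quotients has valuation at most $4\ell(y^+)$.
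\end{enumerate}
In both cases, repeat the procedure at $y^+$.

This loop terminates. Case (2a) can occur only finitely many times in a row, since it lowers a positive integer. After case (2b), the word $P_{y^+}$ is empty by \eqref{eq:track}, which excludes (2b) at $y^+$. The bound $4\ell(y^+)$ excludes (2a) there as well. So case (1) comes next.

\subsubsection*{Step 3: entering a new track}
Now $\alpha_i$ waits at a non-marker $z$ of level $j>L$, with complete quotient $\gamma$, and no non-marker of level at least $j$ has a value. We look for an unopened track $k$ with
\begin{equation}\label{eq:k}
d(k)=\deg\alpha_i,\qquad j<2hk\le2j .
\end{equation}
If there is none, choose a non-marker $z'$ of level $2j$ and give $z$ a value in $I(\gamma,z')$, a ball of depth $4j+1$. Then $\alpha_i$ waits at $z'$, and we start Step~3 again with $2j$ in place of $j$.

Only finitely many tracks are open, and the odd $k$ with $d(k)=\deg\alpha_i$ include an arithmetic progression. So \eqref{eq:k} can be satisfied after finitely many repetitions. At that point, give $z$ a value in $I(\gamma,\pi_{2hk})$, a ball of depth at most $4j+1$. Then $\alpha_i$ reaches $\pi_{2hk}$, with a complete quotient of degree $\deg\alpha_i=d(k)$. Open the track $k$ with this complete quotient as $\eta_k$. The round ends.

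\subsection{Conclusion}
Since $L\ge i$ in round $i$, every letter eventually receives a value. Together with Ruban's values on $\ZZ_p$, this defines a floor function $s$, and it satisfies (d).

Every track is opened at some point and is advanced infinitely often. So $\eta_k$ is the $k$-th complete quotient of $\xi_k$. A number is $\mathrm{GL}_2(\ZZ[1/p])$-equivalent to each of its complete quotients, and hence has the same degree. This proves (a). Part (c) follows from \eqref{eq:eta}, since $\QQ_p=\ZZ[1/p]+p\ZZ_p$.

If the word of $\alpha$ has a tail in common with $\omega_k$, then $\alpha$ and $\xi_k$ have a complete quotient in common, so $\alpha$ is algebraic of degree $d(k)$. Conversely, let $\alpha=\alpha_i$ have unbounded partial quotients. Then round $i$ ended in Step~2 or Step~3. In both cases $\alpha_i$ has a complete quotient in common with some $\xi_k$. So its word has a tail in common with $\omega_k$, and $d(k)=\deg\alpha_i$. This proves (b). \qed

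\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We use Schlickewei's Subspace Theorem in the following form.

\begin{theorem}[see {\cite[Theorem 5.2]{CCMT}}]\label{thm:sub}
For $\nu\in\{p,\infty\}$, let $L_{1,\nu},\dots,L_{r,\nu}$ be independent linear forms in $r$ variables, with algebraic coefficients in $\QQ_\nu$. Let $\mathbf z_n\in\ZZ[1/p]^r$, and let $(u_n)$ be an increasing sequence of positive integers. Suppose that, for some $C>1$ and $0<\delta<1$,
\[
\max(\|\mathbf z_n\|_p,\|\mathbf z_n\|_\infty)\ll C^{u_n},\qquad \prod_{\nu}\prod_{i}|L_{i,\nu}(\mathbf z_n)|_\nu\ll\delta^{u_n}.
\]
Then infinitely many $\mathbf z_n$ lie in one proper subspace of $\QQ^r$.
\end{theorem}

\subsection{Preliminary estimates}
By (i) and \eqref{eq:size}, the level of $a_1\cdots a_n$ is $O(n)$. So a positive proportion of the $a_i$ lie in a fixed finite set of positive numbers, and $\sum a_i$ diverges in $\RR$. By the Seidel--Stern criterion, $A_n/B_n$ has a real limit $\beta$. It lies between any two consecutive convergents, so $|B_n\beta-A_n|_\infty\le1/B_{n+1}$.

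Suppose, for a contradiction, that $\alpha$ is algebraic of degree at least $3$ and that $\beta$ is algebraic. Put
\[
G_p=\begin{pmatrix}1&0\\-\alpha&1\end{pmatrix},\qquad G_\infty=\begin{pmatrix}1&0\\-\beta&1\end{pmatrix}.
\]

We let $u\to\infty$ along a sequence, and pass to subsequences freely. In case $\spadesuit$ there are $w,e\ll u$ with $e-w\ge u$ and $a_{w+i}=a_{e+i}$ for $1\le i\le u$. Lowering $w$ and $e$ together, we may assume that $w=0$ or $a_w\ne a_e$. In case $\clubsuit$ there are $w,m\ll u$ with $m-w\ge2u$ and $a_{w+i}=a_{m+1-i}$ for $1\le i\le u$.

For a suitable constant $K$, at most $u/20$ letters of $a_{w+1}\cdots a_{w+u}$ have level greater than $K$. So, for large $u$, there are indices $2\le j\le u/3$ and $2u/3\le j'\le u-2$ such that $a_{w+i-1},\dots,a_{w+i+2}$ have level at most $K$ for $i=j$ and for $i=j'$. We take $j$ minimal.

Call an index $n$ \emph{good} if $a_{n-1}$ and $a_n$ have level at most $K$. For $i\in\{j,j'\}$, the index $w+i$ is good, and so is $e+i$ (resp.\ $m-i$). At a good index, $B_n/B_{n-1}$ lies between $a_n$ and $a_n+1/a_{n-1}$, so it is bounded above and below in $\RR$. Moreover $B_{n+1}\ge B_{n-1}$ for all $n$. Hence, at both places $\nu$ and for good $n$,
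\begin{equation}\label{eq:rows}
\text{the rows of $G_\nu M_n$ are $O(|B_n|_\nu)$ and $O(|B_n|_\nu^{-1})$ respectively.}
\end{equation}
For good $n\le n'$ we also have
\begin{equation}\label{eq:mono}
|B_n/B_{n'}|_\infty\ll1,\qquad |B_n/B_{n'}|_p\le p^{\,n-n'} .
\end{equation}

\subsection{The case $\clubsuit$}
The matrix $Z=M_{m-i}M_{w+i}^{\mathsf T}$ does not depend on $i\in\{0,\dots,u\}$. By (i), its entries are at most exponential in $u$ at both places. We take as linear forms the entries $z_{rt}$ of $G_\nu ZG_\nu^{\mathsf T}$. By \eqref{eq:rows}, for $i\in\{j,j'\}$ and in the absolute value $|\cdot|_\nu$,
\[
z_{11}\ll B_{m-i}B_{w+i},\quad z_{22}\ll\frac1{B_{m-i}B_{w+i}},\quad z_{12}\ll\frac{B_{m-i}}{B_{w+i}},\quad z_{21}\ll\frac{B_{w+i}}{B_{m-i}} .
\]
Use $i=j'$ for $z_{12}$ and $i=j$ for the other entries. By \eqref{eq:mono}, the product over both places is $O(p^{-2u/3})$. So Theorem~\ref{thm:sub} gives a fixed rational linear relation among the entries $Z_{rt}$ of $Z$.

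At $p$ we have $|z_{11}|_p=|Z_{11}|_p=|B_mB_w|_p$, and the other $z_{rt}$ are negligible in comparison. Therefore
\[
Z/Z_{11}\longrightarrow\begin{pmatrix}1&\alpha\\\alpha&\alpha^2\end{pmatrix}.
\]
Since $\deg\alpha\ge3$, the relation must be $Z_{12}=Z_{21}$. We now apply Theorem~\ref{thm:sub} on the space of symmetric matrices, with the forms $z_{11},z_{22},z_{21}$, whose product over both places is $O(p^{-u})$. We obtain a relation among $Z_{11},Z_{12},Z_{22}$, hence among $1,\alpha,\alpha^2$. This is a contradiction.

\subsection{The case $\spadesuit$}
The matrix $Z=M_{e+i}M_{w+i}^{-1}$ does not depend on $i\in\{0,\dots,u\}$. The entries $z_{rt}$ of $G_\nu ZG_\nu^{-1}$ satisfy, for $i\in\{j,j'\}$ and in $|\cdot|_\nu$,
\[
z_{11}\ll\frac{B_{e+i}}{B_{w+i}},\quad z_{22}\ll\frac{B_{w+i}}{B_{e+i}},\quad z_{12}\ll B_{e+i}B_{w+i},\quad z_{21}\ll\frac1{B_{e+i}B_{w+i}} .
\]
Use $i=j'$ for $z_{21}$ and $i=j$ for the other entries. As before, Theorem~\ref{thm:sub} gives a fixed rational matrix $Q\ne0$ with $\tr(QZ)=0$.

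The matrix $Z$ is conjugate to $M_w^{-1}M_e$, so $|\tr Z|_p=|B_e/B_w|_p\neq0$. Hence $Q$ is not scalar. Written in terms of the $z_{rt}$ at $p$, the relation contains $z_{12}$ with the coefficient
\[
Q_{21}+(Q_{22}-Q_{11})\alpha-Q_{12}\alpha^2\ne0 .
\]
It follows that $|z_{12}|_p\ll|B_e/B_w|_p$. On the other hand, if $w\ge1$, the words of $B_{w-1}/B_w$ and $B_{e-1}/B_e$ begin with different letters, so
\[
|z_{12}|_p=|B_eB_w|_p\left|\frac{B_{w-1}}{B_w}-\frac{B_{e-1}}{B_e}\right|_p\ge|B_eB_w|_p\,|a_w|_p^{-2}.
\]
Thus $|B_{w-1}|_p$ is bounded. We may therefore assume that $w$, and hence $j$, is constant.

Put $\Lambda_\nu=|B_{e+j}|_\nu$. At both places, $z_{11},z_{12}\ll\Lambda_\nu$ and $z_{21},z_{22}\ll\Lambda_\nu^{-1}$. We apply Theorem~\ref{thm:sub} on the hyperplane $\tr(QZ)=0$, omitting at each place one form which occurs in the relation. At $p$ we omit $z_{12}$, and the remaining product is $O(\Lambda_p^{-1}p^{-u/3})$. We claim that the remaining product at $\infty$ can be made $O(\Lambda_p)$.

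This is clear if $z_{11}$ or $z_{12}$ occurs in the relation at $\infty$. If neither does, the remaining product is $O(\Lambda_\infty)$, and $Q$ annihilates the column $(1,\beta)^{\mathsf T}$. Then $\beta$ is rational, $Q$ has rank one, and every $Z$ maps the image of $Q$ to the line through $(1,\beta)^{\mathsf T}$. Fix one matrix $Z_0$ of our sequence. Then $G_\infty ZZ_0^{-1}G_\infty^{-1}$ is upper triangular, with second row $O(\Lambda_\infty^{-1})$. So $ZZ_0^{-1}\in\mathrm{GL}_2(\ZZ[1/p])$ has a rational eigenvalue $\mu$ with $|\mu|_\infty\ll\Lambda_\infty^{-1}$. As $\mu$ is a unit of $\ZZ[1/p]$, we get
\[
\Lambda_\infty\ll|\mu|_\infty^{-1}=|\mu|_p\ll\Lambda_p,
\]
which proves the claim.

Consequently, infinitely many $Z$ lie in a fixed rational plane. Taking $Z_0$ among them, the matrices $ZZ_0^{-1}$ lie in the span of the identity and a fixed non-scalar rational matrix $E$. After normalization, they have a $p$-adic limit point of rank one, whose image is the line through $(1,\alpha)^{\mathsf T}$. This line is then an eigenline of $E$, so $\deg\alpha\le2$. This contradiction completes the proof. \qed

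\end{document}
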